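\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title[Magidor--Malitz logic at two cardinals]{On the completeness problem for Magidor--Malitz logic at two cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magidor and Malitz proved from $\diamondsuit$ that the logic of homogeneous sets of size $\aleph_1$ is countably compact and axiomatizable. We show that the same is consistent for the logic which has their quantifiers for $\aleph_1$ and $\aleph_2$ together. In fact one proper forcing, which preserves $\omega_2$, gives a model to every sentence of this logic that can consistently have one.
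\end{abstract}
\maketitle

\section{introduction}

In~\cite{MM}, Magidor and Malitz extended first order logic by quantifiers asserting the existence of large homogeneous sets. Call a subset $H$ of a structure \emph{homogeneous} for $\varphi(x_1,\dots,x_n)$ if $\varphi$ holds of every $n$-tuple of distinct elements of $H$. For $j=1,2$ and $n\geq1$, the formula
\[
Q^n_j\,x_1\dots x_n\ \varphi
\]
says that $\varphi$ has a homogeneous set of size $\aleph_j$. Thus $Q_j=Q^1_j$ is the quantifier ``there are at least $\aleph_j$ many''. We write $\MM$ for first order logic with all of these quantifiers, and $\MM_{\omega_1}$ for its extension by countable conjunctions. A model in this semantics is called \emph{standard}. If $\mu$ is an infinite cardinal, a \emph{model at $\mu$} is defined in the same way with $\mu^+,\mu^{++}$ in place of $\aleph_1,\aleph_2$.

The logics which mention only one cardinal are well understood. By work of Fuhrken, Vaught and Keisler~\cite{Fuhrken,Vaught,Keisler}, $L(Q_1)$ is countably compact and axiomatizable in ZFC. Magidor and Malitz obtained the same conclusions for the quantifiers $Q^n_1$ from $\diamondsuit$, and some such hypothesis is needed~\cite{AS}. Stronger diamond principles give a completeness theorem for the quantifiers $Q^n_2$ taken by themselves~\cite{HLS}.

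Much less is known when two cardinals occur together. For pure cardinality statements there is Jensen's gap two theorem in $L$ (see~\cite{Devlin}), while in other models a logic with several cardinality quantifiers can fail to be countably compact~\cite{Sh604,SV}. Moreover, satisfiability is no longer absolute~\cite{FHK}. For example, $\MM$ can describe a linear order of size $\aleph_2$ with a countable dense subset, or a graph on $\aleph_2$ vertices with no uncountable clique or independent set. Neither exists under CH.

This leaves two problems. Can the theorem of Magidor and Malitz hold for the whole of $\MM$? And which sentences of $\MM$ can be forced to have a standard model? Structures of size $\aleph_2$ of this kind have usually been forced one at a time, and it is not evident that two of them can always be made to exist together. As far as we know, both problems have been open. Our main theorem answers them.

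\begin{theorem}\label{thm:main}
There is a proper forcing $\PP$ of size at most $2^{\aleph_1}$ which preserves $\omega_2$ and forces the following.
\begin{enumerate}
\item The logic $\MM$ is countably compact, and its valid sentences in any recursive vocabulary are recursively enumerable.
\item A sentence of $\MM$ has a standard model whenever it is consistent with ZFC that it has one.
\item A sentence $\varphi$ of $\MM_{\omega_1}$ has a standard model whenever the statement ``$\varphi$ has a model at some infinite cardinal'' holds in some forcing extension, or in some $\omega$-model of ZFC containing a code for $\varphi$.
\end{enumerate}
\end{theorem}

No large cardinals are used, and if $2^{\aleph_1}=\aleph_2$ then $\PP$ preserves all cardinals. Clause~(3) includes a gap two transfer theorem for $\MM_{\omega_1}$, from any $\mu$ down to $\aleph_0$. The proof gives a syntactic criterion for the existence of a model, and with it the following theorem of ZFC.

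\begin{corollary}\label{cor:forceable}
If a sentence of $\MM_{\omega_1}$ has a standard model in some forcing extension, even one which collapses cardinals, then $\PP$ forces that it has a standard model. On codes of sentences this property is given by a $\Sigma^1_1$ formula, and for sentences of $\MM$ it is $\Pi^0_1$.
\end{corollary}

For the cardinality quantifiers the effect of $\PP$ is permanent.

\begin{theorem}\label{thm:persist}
Let $G\subseteq\PP$ be generic, and let $V'\supseteq V[G]$ be any outer model of ZFC with the same $\omega_1$ and $\omega_2$. Then clauses \textup{(1)--(3)} of Theorem~\ref{thm:main} hold in $V'$ for the logics $L(Q_1,Q_2)$ and $L_{\omega_1\omega}(Q_1,Q_2)$.
\end{theorem}

Our proof draws on three earlier ideas. The finite chains of models and their amalgamation are due to Neeman~\cite{Neeman}; see also~\cite{VV}. Defeating a homogeneous set by amalgamating several copies of one configuration is the method of~\cite{MM}. Building a large structure in $\omega$ steps along a homogeneous family of finite sets comes from Velleman's morasses of height $\omega$~\cite{Velleman} and Todor\v{c}evi\'c's capturing construction schemes on $\omega_1$~\cite{Todorcevic}. What connects them here is that the finite pattern of Neeman's amalgam depends only on the patterns of the chains being amalgamated. A sequence of amalgamations performed in one universe can therefore be repeated in any other.

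Section~\ref{sec:chains} proves this fact. In Section~\ref{sec:necessary} we use it to extract a countable object, called a blueprint, from any model of a sentence. Section~\ref{sec:forcing} defines $\PP$, and Section~\ref{sec:models} turns blueprints into models in the extension and proves the results stated above.

\section{Chains of models and their shapes}\label{sec:chains}

Fix an infinite cardinal $\mu$, and let $K=H(\mu^{++})$. A \emph{small model}, or model of \emph{kind} $1$, is an elementary submodel $X$ of $(K,\in)$ with $|X|=\mu$ and $\mu\subseteq X$. A \emph{big model}, or model of kind $2$, is the union of a continuous increasing sequence $\seq{Y_\alpha\mid\alpha<\mu^+}$ of small models with $Y_\alpha\in Y_{\alpha+1}$.

All of these models are elements of $K$. A small model includes each of its elements of size at most $\mu$, and a big model is transitive. If $X$ has kind $j$, then $X\cap\mu^{+j}$ is an ordinal below $\mu^{+j}$. Given $z\in K$ and countably many finitary functions on $K$, there are models of both kinds which contain $z$ and are closed under these functions. Finally,
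\begin{equation}\label{eq:meet}
\text{if $X$ is small, $Y$ is big and $Y\in X$, then $X\cap Y$ is small and $X\cap Y\in Y$.}
\end{equation}
Indeed, $X\cap Y\prec Y\prec K$. Also $X$ contains a continuous increasing sequence $\seq{Z_\alpha\mid\alpha<\mu^+}$ of elements of $Y$ of size $\mu$ whose union is $Y$, and then $X\cap Y=Z_{X\cap\mu^+}$.

\begin{definition}
A \emph{chain} is a finite sequence $s=\seq{s_i\mid i<n}$ of models, with $s_i\in s_{i+1}$, such that whenever $X$ is a small member of $s$ and $Y$ is the last big member before $X$, the set $X^-=X\cap Y$ is a member of $s$. The \emph{shape} of $s$ consists of $n$, the kinds of the positions $i<n$, and the partial function on positions induced by $X\mapsto X^-$.
\end{definition}

The members of a chain are ordered by rank, and we use interval notation for this order. We write $s\cap X$ for the set of members of $s$ which are elements of $X$.

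\begin{lemma}\label{lem:gaps}
The shape of $s$ determines the relation $s_i\in s_k$. If $X$ is a small member of $s$, then $X\cap W$ is a member of $s$ for every big $W\in s\cap X$, and the members before $X$ which are not in $X$ are exactly those in the intervals $[X\cap W,W)$ for such $W$.
\end{lemma}

\begin{proof}
A big member contains all earlier members, and so does a small member with no big member before it. Suppose that $X$ is small and $Y$ is the last big member before $X$. Then $X$ contains every member in $[Y,X)$. The members before $Y$ are elements of $Y$, so they are in $X$ if and only if they are in $X^-$. By~\eqref{eq:meet}, $X^-$ is small and comes before $Y$, and no member in $[X^-,Y)$ is in $X$. For big $W\in s\cap X^-$ we have $X\cap W=X^-\cap W$. Both assertions now follow by induction on the position of $X$.
\end{proof}

The next two lemmas are Neeman's constructions~\cite{Neeman}. We give the proofs since we need to keep track of shapes.

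\begin{lemma}\label{lem:top}
If $s$ is a chain and $X$ is a model with $s\in X$, then there is a chain which consists of $X$, the members of $s$, and intersections of $X$ with members of $s$. Its shape, and the positions of the members of $s$ in it, depend only on the shape of $s$ and the kind of $X$.
\end{lemma}

\begin{proof}
Put $X$ at the end of $s$. If $X$ is small, also insert $X\cap W$ immediately before each big member $W$. The predecessor of $W$ in $s$ belongs to $X\cap W$, so the result is $\in$-increasing by~\eqref{eq:meet}. For old small members $N$, the value $N^-$ is unchanged. If $N$ is a new small member and $Y$ is the last big member before it, then $N^-=X\cap Y$.
\end{proof}

\begin{lemma}\label{lem:amalgam}
Suppose that $X$ is a member of a chain $s$, and that $t\in X$ is a chain whose members include those of $s\cap X$. Then there is a chain $u$ which consists of the members of $s$ and $t$ and intersections of these. The shape of $u$, and the positions of the members of $s$ and $t$ in it, depend only on the shapes of $s$ and $t$, the position of $X$ in $s$, and the positions of the members of $s\cap X$ in $t$.
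\end{lemma}

\begin{proof}
If $X$ is big, let $u$ be $t$ followed by the members of $s$ from $X$ on. This includes all of $s$, and each value $N^-$ is the same as in $t$ or in $s$.

Suppose that $X$ is small. Let $W_1,\dots,W_m$ be the big members of $s\cap X$ in increasing order, let $W_{m+1}=K$, and set $X_i=X\cap W_i$. For $i\leq m$ let $g_i$ be the interval $[X_i,W_i)$ of $s$, and let $g_{m+1}$ be the part of $s$ from $X$ on. By Lemma~\ref{lem:gaps} these intervals partition the members of $s$ which are not in $X$. Let $e_i$ be the longest initial segment of $g_i$ consisting of small models. Then $X_i\subseteq N\subseteq W_i$ for all $N$ in $e_i$.

Call a big member $W$ of $t$ \emph{new} if it is not a member of $s$, and in this case let $i(W)$ be the least $i$ with $W\in W_i$. We obtain $u$ from $t$ by inserting blocks as follows: $g_i$ goes immediately before $W_i$ for $i\leq m$, the block $g_{m+1}$ goes at the end, and
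\[
\seq{N\cap W\mid N\text{ in }e_{i(W)}}
\]
goes immediately before each new $W$.

The block before a big member $W$ of $t$ begins with $X\cap W$, which contains the predecessor of $W$ in $t$. Similarly, $X$ contains the last member of $t$. If $W$ is new, then $W\in N$ for all $N$ in $e_{i(W)}$. So by~\eqref{eq:meet} the sets $N\cap W$ are small models belonging to $W$, and $N\in N'$ implies $N\cap W\in N'\cap W$. Hence $u$ is $\in$-increasing.

Now let $N$ be a small member of $u$, and let $Y$ be the last big member of $u$ before $N$. We locate $N\cap Y$ in $u$, using the fact that every block except the last is immediately followed by a big member of $t$.
\begin{itemize}
\item If $N$ is a member of $t$, then so is $Y$, and $N\cap Y$ is $N^-$ as computed in $t$.
\item If $N$ is in $g_i$ but not in $e_i$, then $Y$ is in $g_i$, and $N\cap Y$ is $N^-$ as computed in $s$.
\item Otherwise $N=N_0\cap W$, where $N_0$ is in $e_i$ and $W$ is either $W_i$ or a new model with $i(W)=i$. Then $Y$ is the last big member of $t$ which belongs to $W$, and $N\cap Y=N_0\cap Y$. If $Y$ is new, then $i(Y)=i$, so $N_0\cap Y$ lies in the block before $Y$. If not, then $Y=W_{i-1}$. This is also the last big member of $s$ before $N_0$, so $N_0\cap Y$ is $N_0^-$ as computed in $s$.
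\end{itemize}
Thus $u$ is a chain. By Lemma~\ref{lem:gaps}, all positions in this description are determined by the stated data.
\end{proof}

Let $\sigma$ be a shape and $i$ a position. The \emph{root} of $i$ is the set of positions $k$ such that $s_k\in s_i$ in chains $s$ of shape $\sigma$. Chains $t^0,\dots,t^{m-1}$ of shape $\sigma$ are \emph{nested at $i$} if they agree on the root of $i$ and $t^k\in t^l_i$ whenever $k<l$.

\begin{lemma}\label{lem:split}
If $t^0,\dots,t^{m-1}$ have shape $\sigma$ and are nested at $i$, then there are a chain $u$ and maps $f_0,\dots,f_{m-1}$ on positions such that $t^l=u\circ f_l$, and every member of $u$ is an intersection of members of the $t^l$. The shape of $u$ and the maps $f_l$ depend only on $\sigma$, $i$ and $m$.
\end{lemma}

\begin{proof}
Let $u^0=t^0$. For $0<l<m$, obtain $u^l$ by applying Lemma~\ref{lem:amalgam} with $s=t^l$, $X=t^l_i$ and $t=u^{l-1}$. The members of $u^{l-1}$ are finite intersections of elements of $X$, so $u^{l-1}\in X$. They include the members of $t^0$, and hence those of $s\cap X$, at known positions. Take $u=u^{m-1}$.
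\end{proof}

\begin{definition}
A \emph{step} from a shape $\sigma$ is either a \emph{top step} of kind $1$ or $2$, or a \emph{splitting} $(i,m)$, where $i$ is a position of $\sigma$ and $m\geq2$. The kind of the splitting is the kind of $i$. The \emph{target} of a step is the shape given by Lemma~\ref{lem:top} or Lemma~\ref{lem:split}, respectively. Its \emph{canonical maps} are the map giving the positions of $s$ in the first case, and $f_0,\dots,f_{m-1}$ in the second.
\end{definition}

Canonical maps preserve kinds and the membership relation on positions. The proofs above compute the target and the canonical maps by an algorithm which does not mention $\mu$ or $K$. From now on we consider only the shapes reached from the empty shape by finitely many steps. The proof of Lemma~\ref{lem:sound} shows, in particular, that each of them is the shape of a chain.

\section{A necessary condition for having a model}\label{sec:necessary}

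We first put sentences into a normal form, following Fuhrken~\cite{Fuhrken}.

\begin{definition}
A \emph{specification} is a tuple $S=(L,T,\Gamma,\Omega_1,\Omega_2)$ such that
\begin{itemize}
\item $L$ is a countable vocabulary with a distinguished unary predicate $U$,
\item $T$ is a first order $L$-theory with built-in Skolem functions,
\item $\Gamma$ is a countable set of partial types, each in finitely many variables, and
\item $\Omega_1,\Omega_2$ are sets of first order formulas $R(x_1,\dots,x_n;\bar y)$ with $n\geq2$. We call $n$ the \emph{arity} of $R$.
\end{itemize}
A model $\fA$ of $T$ \emph{realizes $S$ at $\mu$} if it has size $\mu^{++}$, it omits every type in $\Gamma$, $|U^{\fA}|\geq\mu^+$, and for $R\in\Omega_j$ and $\bar b$ in $\fA$ there is no set of size $\mu^{+j}$ homogeneous for $R(\bar x;\bar b)$.
\end{definition}

Call $S$ \emph{simple} if every formula in $\Omega_1\cup\Omega_2$ has the form $\chi(x_1)\vee\chi(x_2)$, without parameters. To put such a formula in $\Omega_j$ is just to require that $\chi$ have fewer than $\mu^{+j}$ solutions.

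\begin{lemma}\label{lem:normal}
Let $\Lambda$ be a countable set of formulas of $\MM_{\omega_1}$ closed under subformulas. There are a specification $(L,T_0,\Gamma,\Omega_1,\Omega_2)$ and atomic formulas $P_\varphi$ for $\varphi\in\Lambda$, all computable from a code for $\Lambda$, with the following property. A set $\Phi\subseteq\Lambda$ of sentences has a model at $\mu$ if and only if
\[
S(\Phi)=(L,\ T_0\cup\{P_\varphi\mid\varphi\in\Phi\},\ \Gamma,\ \Omega_1,\ \Omega_2)
\]
is realized at $\mu$. If $\Lambda$ is finitary then $\Gamma=\emptyset$. If $Q_1,Q_2$ are the only generalized quantifiers in $\Lambda$, then $S(\Phi)$ is simple.
\end{lemma}

\begin{proof}
Add a predicate $D$ for the domain of the original structure, with axioms saying that it is nonempty and closed under the original functions. Add predicates $U_0$ and $U_1=U$, and let $U_2$ denote the whole universe. For $j=1,2$ put $U_{j-1}(x_1)\vee U_{j-1}(x_2)$ in $\Omega_j$. In a realization we then have $|U_0|\leq\mu$, $|U_1|=\mu^+$ and $|U_2|=\mu^{++}$.

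For each $\varphi(\bar y)\in\Lambda$ add a predicate $P_\varphi(\bar y)$. Below, the variables of formulas of $\Lambda$ are always restricted to $D$. Atomic formulas, finite connectives and ordinary quantifiers receive their usual defining axioms. For $\varphi=\bigwedge_k\varphi_k$, add the axioms $P_\varphi\to P_{\varphi_k}$ and put $\{\neg P_\varphi\}\cup\{P_{\varphi_k}\mid k<\omega\}$ in $\Gamma$.

Suppose that $\varphi(\bar y)$ is $Q^n_j\bar x\,\chi(\bar x,\bar y)$. Add a function symbol, and an axiom saying that if $P_\varphi(\bar y)$ holds then this function, with parameters $\bar y$, maps $U_j$ injectively onto a subset of $D$ homogeneous for $P_\chi(\bar x,\bar y)$. If $n=1$, add another function which injects $\{x\mid P_\chi(x,\bar y)\}$ into $U_{j-1}$ whenever $P_\varphi(\bar y)$ fails. If $n\geq2$, put $\neg P_\varphi(\bar y)\wedge P_\chi(\bar x,\bar y)$ in $\Omega_j$. Finally add Skolem functions.

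In a realization at $\mu$, induction on $\varphi$ shows that $P_\varphi$ is the relation defined by $\varphi$ in the structure on $D$. Conversely, if $\Phi$ has a model at $\mu$ then it has one of size at most $\mu^{++}$, obtained by closing under witnesses for existential formulas and under homogeneous sets witnessing the $Q^n_j$-formulas. Add points outside $D$ to reach size $\mu^{++}$, choose $U_0$ and $U_1$ of sizes $\mu$ and $\mu^+$, and expand.
\end{proof}

Fix a specification $S$. If $\sigma$ is a shape of length $n$, a \emph{$\sigma$-formula} or \emph{$\sigma$-term} is a first order formula or term of $L$ with free variables among $x_0,\dots,x_{n-1}$. For a map $f$ on positions, a superscript $f$ denotes the substitution of $x_{f(i)}$ for $x_i$. Let $\theta_\sigma$ be the conjunction of the formulas $U(x_i)$ for the small positions $i$, and of the formulas $x_k\neq x_i$ for positions $k,i$ of the same kind with $k$ in the root of $i$. If $R$ has arity $n$, let $\Hom_R(z_0,\dots,z_{n-1};\bar y)$ say that the $z_l$ are distinct and form a homogeneous set for $R(\bar x;\bar y)$.

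\begin{definition}\label{def:blueprint}
A \emph{blueprint} for $S$ assigns to each shape $\sigma$ a set $\BB_\sigma$ of $\sigma$-formulas, so that $\top\in\BB_\emptyset$ and the following hold for every $\psi\in\BB_\sigma$.
\begin{enumerate}
\item[(B1)] $T\cup\{\exists\bar x\,(\psi\wedge\theta_\sigma)\}$ is consistent.
\item[(B2)] If a step from $\sigma$ has target $\sigma'$ and canonical maps $f_l$, then $\bigwedge_l\psi^{f_l}\in\BB_{\sigma'}$.
\item[(B3)] Suppose that this step is a splitting $(i,n)$ of kind $j$. If $R\in\Omega_j$ has arity $n$, $\tau$ is a $\sigma$-term, and $\bar\nu$ is a tuple of terms whose variables are indexed by the root of $i$, then
\[
\bigwedge_{l<n}\psi^{f_l}\ \wedge\ \neg\Hom_R(\tau^{f_0},\dots,\tau^{f_{n-1}};\bar\nu^{f_0})\ \in\ \BB_{\sigma'}.
\]
\item[(B4)] For every $\gamma\in\Gamma$ and every tuple $\bar\tau$ of $\sigma$-terms of the appropriate length, there is $\chi\in\gamma$ with $\psi\wedge\neg\chi(\bar\tau)\in\BB_\sigma$.
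\end{enumerate}
\end{definition}

Being a blueprint for $S$ is an arithmetical property, so having a blueprint is $\Sigma^1_1$ in a code for $S$. When $\Gamma=\emptyset$ more is true. Generate the least family containing $\top$ and closed under (B2) and (B3), and let $\Sigma$ be the set of sentences $\exists\bar x\,(\psi\wedge\theta_\sigma)$ arising from it. The set $\Sigma$ does not depend on $T$, and it can be enumerated effectively from $L$, $\Omega_1$ and $\Omega_2$. Clearly, for $\Gamma=\emptyset$,
\begin{equation}\label{eq:finitary}
\text{$S$ has a blueprint}\iff\text{each sentence in $\Sigma$ is consistent with $T$.}
\end{equation}

\begin{lemma}\label{lem:sound}
If $S$ is realized at some infinite cardinal $\mu$, then $S$ has a blueprint.
\end{lemma}

\begin{proof}
Let $\fA$ be a realization. We may assume that its universe is $\mu^{++}$ and that $\mu^+\subseteq U^{\fA}$. For a model $X$ of kind $j$ let $a(X)=X\cap\mu^{+j}$, and for a chain $s$ let $a(s)=\seq{a(s_i)}_i$. If $X\in X'$ have the same kind then $a(X)<a(X')$. Hence $a(s)$ satisfies $\theta_\sigma$, where $\sigma$ is the shape of $s$.

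If $\FF$ is a countable set of finitary functions on $K$, call a chain \emph{$\FF$-closed} if each of its members is closed under the functions in $\FF$. Put a $\sigma$-formula $\psi$ in $\BB_\sigma$ if for every such $\FF$ there is an $\FF$-closed chain $s$ of shape $\sigma$ with $\fA\models\psi(a(s))$. Then $\top\in\BB_\emptyset$ and (B1) holds.

Let $\psi\in\BB_\sigma$. If (B4) fails for $\gamma$ and $\bar\tau$, choose for each $\chi\in\gamma$ a set $\FF_\chi$ witnessing that $\psi\wedge\neg\chi(\bar\tau)\notin\BB_\sigma$. Take a chain $s$ for $\psi$ which is closed under $\bigcup_\chi\FF_\chi$. Then $\bar\tau(a(s))$ realizes $\gamma$, which is impossible.

For top steps, (B2) follows from Lemma~\ref{lem:top}. We may choose the new model to be closed under $\FF$, and intersections of closed sets are closed.

Now consider splittings at a position $i$ of kind $j$, and fix $\FF$. Let $E_0\subseteq K$ be the set of $\FF$-closed chains $t$ of shape $\sigma$ with $\fA\models\psi(a(t))$. Since $\psi\in\BB_\sigma$, there is $s\in E_0$ which is also closed under a set of Skolem functions for $(K,\in,E_0)$. Thus $X=s_i$ is elementary in that structure. Let $E$ be the set of $t\in E_0$ which agree with $s$ on the root of $i$. It is definable from parameters in $X$. We claim that
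\begin{equation}\label{eq:cofinal}
\text{for every $z\in K$ there is $t\in E$ with $z\in t_i$.}
\end{equation}
Otherwise there would be a counterexample $z$ in $X$, but for $z\in X$ we can take $t=s$.

Using~\eqref{eq:cofinal}, choose $t^\alpha\in E$ for $\alpha<\mu^{+j}$ so that $\{t^\beta\mid\beta<\alpha\}\in t^\alpha_i$. This set has size less than $\mu^{+j}$, so it is also a subset of $t^\alpha_i$. Hence any finitely many of the $t^\alpha$, taken in increasing order, are nested at $i$. The chain which Lemma~\ref{lem:split} produces from them is $\FF$-closed. This proves (B2).

Finally let $R$, $\tau$ and $\bar\nu$ be as in (B3). The tuple $\bar b=\bar\nu(a(t^\alpha))$ does not depend on $\alpha$. Set $d_\alpha=\tau(a(t^\alpha))$. If $\Hom_R(d_{\alpha_0},\dots,d_{\alpha_{n-1}};\bar b)$ held for all $\alpha_0<\dots<\alpha_{n-1}$, then, as $n\geq2$, the $d_\alpha$ would be distinct. They would form a homogeneous set of size $\mu^{+j}$, contrary to $R\in\Omega_j$. So the formula fails for some increasing $n$-tuple. Applying Lemma~\ref{lem:split} to the corresponding chains proves (B3).
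\end{proof}

\section{Forcing a capturing family of chains}\label{sec:forcing}

In this section $\mu=\omega$, so $K=H(\omega_2)$. Our forcing differs from Neeman's in that a condition also records a sequence of steps leading to its shape.

\begin{definition}
A \emph{history} is a finite sequence $h$ of steps, each carrying a hereditarily finite set as a \emph{label}, such that the first step starts from the empty shape and each later step starts from the target of the preceding one. A condition in $\PP$ is a pair $(h,s)$, where $h$ is a history and $s$ is a chain whose shape is the one reached by $h$. We set $(h',s')\leq(h,s)$ if $h'$ extends $h$ and $s=s'\circ f$, where $f$ is a composition of canonical maps, one for each step of $h'$ after $h$.
\end{definition}

Clearly $|\PP|\leq|K|=2^{\aleph_1}$. We say that $(h,s)$ \emph{contains} the members of $s$. Lemmas~\ref{lem:top} and~\ref{lem:split} give two ways of extending conditions.
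\begin{enumerate}
\item[(E1)] If $X$ is a model and $s\in X$, then $(h,s)$ has an extension which contains $X$ and has a longer history.
\item[(E2)] Suppose that $(h,t^0),\dots,(h,t^{m-1})$ are conditions whose chains are nested at $i$. Then they have a common extension whose history is $h$ followed by the splitting $(i,m)$, with any prescribed label.
\end{enumerate}

Fix a large regular $\lambda$. Call $M\prec H(\lambda)$ \emph{suitable of kind $j$} if $\PP\in M$, $|M|=\aleph_{j-1}$, and $M\cap K$ is a model of kind $j$. Every countable $M\prec H(\lambda)$ with $\PP\in M$ is suitable of kind $1$. The union of a continuous $\in$-chain of such models, of length $\omega_1$, is suitable of kind $2$.

\begin{lemma}\label{lem:proper}
$\PP$ is proper and preserves $\omega_2$.
\end{lemma}

\begin{proof}
Let $M$ be suitable of either kind, let $X=M\cap K$, and let $p\in\PP\cap M$. By (E1) there is $q\leq p$ containing $X$. We show that $q$ is $(M,\PP)$-generic.

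Let $D\in M$ be dense and let $(h,s)\leq q$ be in $D$, say with $s_i=X$. Both $h$ and the restriction of $s$ to the root of $i$ are in $M$. By elementarity there is $(h,t)\in D\cap M$ such that $t$ agrees with $s$ on this root. Since $t\in X$, the chains $t,s$ are nested at $i$. So $(h,t)$ and $(h,s)$ are compatible by (E2).

For kind $1$ this is properness. For kind $2$ it shows that $q$ forces every function from $\omega_1$ to $\omega_2^V$ with a name in $M$ to be bounded by $M\cap\omega_2$.
\end{proof}

Let $G\subseteq\PP$ be generic. The histories occurring in $G$ are the initial segments of an infinite sequence $h_G$. Let $\sigma_k$ be the shape reached by $h_G{\restriction}k$, so that step $k$ leads from $\sigma_k$ to $\sigma_{k+1}$. Set
\[
G_k=\{s\mid(h_G{\restriction}k,s)\in G\},
\]
and let $I$ be the set of models contained in conditions of $G$.

\begin{lemma}\label{lem:capture}
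The following hold in $V[G]$.
\begin{enumerate}
\item For every finite subset of $I$ there are arbitrarily large $k$ such that some chain in $G_k$ includes it.
\item $|I|=\aleph_2$, and $I$ has $\aleph_2$ big members. There are small $X_\alpha\in I$, for $\alpha<\omega_1$, with $X_\alpha\in X_\beta$ whenever $\alpha<\beta$.
\item Let $j\in\{1,2\}$, let $A$ be a set of $\aleph_j$ finite tuples from $I$, all of one length, and let $\bar b$ be a finite tuple from $I$. Let $m\geq2$ and $e<\omega$. Then there are $k<\omega$, $u\in G_{k+1}$ and tuples $\bar p,\bar q$ of positions of $\sigma_k$ such that
\begin{itemize}
\item step $k$ is a splitting $(i,m)$ of kind $j$ with label $(e,\bar p,\bar q)$, and $\bar q$ lies in the root of $i$;
\item if $f_l$, $l<m$, are its canonical maps, then the tuples $u(f_l(\bar p))$ are distinct members of $A$, and $u(f_0(\bar q))=\bar b$.
\end{itemize}
\end{enumerate}
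\end{lemma}

\begin{proof}
Clause~(1) follows from (E1) and the directedness of $G$.

By (E1) and genericity, each element of $K$ (as computed in $V$) belongs to a small and to a big member of $I$. Any two big members lie in a common chain, so the ordinals $Y\cap\omega_2$, for big $Y\in I$, are distinct. They are also cofinal in $\omega_2$. Since the big members have size $\aleph_1$ and cover $I$, we get $|I|=\aleph_2$. By properness, every countable subset of $I$ is covered by a countable set $z\in K$, and hence by a small member of $I$. This allows the recursive choice of the $X_\alpha$, proving~(2).

For~(3), let $r_0$ be any condition which contains the entries of $\bar b$ and forces that $\seq{\dot a_\alpha\mid\alpha<\omega_j}$ is an injective enumeration of $A$. It suffices to find an extension of $r_0$ forcing the conclusion. Take a suitable $M$ of kind $j$ containing $r_0$ and this sequence of names, and set $X=M\cap K$ and $\delta=M\cap\omega_j$. Extend $r_0$ to a condition containing $X$, and then to a condition $(h,s)$ which decides $\dot a_\delta$ and contains its entries. Choose $i,\bar p,\bar q$ so that $s_i=X$, $s(\bar q)=\bar b$, and $(h,s)\Vdash\dot a_\delta=s(\bar p)$. Since $r_0\in M$, the entries of $\bar b$ are in $X$, so $\bar q$ lies in the root of $i$.

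Let $E$ be the set of pairs $(\alpha,t)$ such that $\alpha<\omega_j$, $(h,t)\leq r_0$, the chain $t$ agrees with $s$ on the root of $i$, and $(h,t)\Vdash\dot a_\alpha=t(\bar p)$. Then $E\in M$. For every $z\in K$ and $\beta<\omega_j$ there is $(\alpha,t)\in E$ with $\alpha>\beta$ and $z\in t_i$. Indeed, a counterexample could be found in $M$, and $(\delta,s)$ works for all $z,\beta\in M$.

We can therefore choose $(\alpha_l,t^l)\in E$ for $l<m$ so that the $\alpha_l$ increase and the $t^l$ are nested at $i$. The common extension given by (E2), with label $(e,\bar p,\bar q)$, is as required.
\end{proof}

\section{The models in the generic extension}\label{sec:models}

We now prove a converse to Lemma~\ref{lem:sound}. We keep the notation of the last section.

\begin{lemma}\label{lem:complete}
Let $V'\supseteq V[G]$ be an outer model of ZFC with the same $\omega_1$ and $\omega_2$, and let $S\in V'$ be a specification with a blueprint. If $V'=V[G]$, or if $S$ is simple, then $S$ is realized at $\aleph_0$ in $V'$.
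\end{lemma}

\begin{proof}
Work in $V'$ and fix a blueprint $\BB$. A \emph{task} is a tuple $(j,R,\tau(\bar v),\bar\nu(\bar w))$, where $R(\bar x;\bar y)\in\Omega_j$, $\tau$ is a term, and $\bar\nu$ is a tuple of terms of the length of $\bar y$. Number the tasks by natural numbers. Also enumerate the pairs $(\gamma,\bar\tau(\bar v))$, where $\gamma\in\Gamma$ and $\bar\tau$ is a tuple of terms that can be substituted in $\gamma$.

We define $\psi_k\in\BB_{\sigma_k}$ by recursion, starting with $\psi_0=\top$. Suppose that $\psi_k$ is given. Say that step $k$ \emph{calls} task number $e$, which is $(j,R,\tau(\bar v),\bar\nu(\bar w))$, if
\begin{itemize}
\item it is a splitting $(i,n)$ of kind $j$, where $n$ is the arity of $R$, and
\item its label is $(e,\bar p,\bar q)$, where $\bar p,\bar q$ are tuples of positions of $\sigma_k$ of the lengths of $\bar v,\bar w$, and $\bar q$ lies in the root of $i$.
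\end{itemize}
In this case apply (B3) to $\psi_k$ with $R$, $\tau(x_{\bar p})$ and $\bar\nu(x_{\bar q})$. Otherwise apply (B2) to $\psi_k$. Then apply (B4) finitely many times, once for each of the first $k$ pairs $(\gamma,\bar\tau(\bar v))$ and each substitution of variables of $\sigma_{k+1}$ for $\bar v$. The resulting formula is $\psi_{k+1}$. For every canonical map $f$ of step $k$, the formula $\psi_{k+1}\wedge\theta_{\sigma_{k+1}}$ logically implies $(\psi_k\wedge\theta_{\sigma_k})^f$.

Take a new constant $c_X$ for each $X\in I$, and write $c_s$ for the tuple of constants corresponding to a tuple $s$ from $I$. Let
\[
\Delta=T\cup\{(\psi_k\wedge\theta_{\sigma_k})(c_s)\mid k<\omega,\ s\in G_k\}.
\]
Finitely many conditions in $G$ have a common extension $(h_G{\restriction}l,u)$ in $G$. The corresponding sentences of $\Delta$ all follow from $(\psi_l\wedge\theta_{\sigma_l})(c_u)$, which is consistent with $T$ by (B1). Hence $\Delta$ has a model. Let $\fA$ be its substructure generated by the constants. Since $T$ has Skolem functions, this substructure is elementary. We show that its reduct to $L$ realizes $S$.

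By the formulas $\theta_{\sigma_k}$ and Lemma~\ref{lem:capture}(1), the constants of big models denote distinct elements, and the constants $c_{X_\alpha}$ denote distinct elements of $U$. So Lemma~\ref{lem:capture}(2) gives $|\fA|=\aleph_2$ and $|U^{\fA}|\geq\aleph_1$. Every finite tuple from $\fA$ has the form $\bar\tau(c_{\bar a})$, and $\bar a$ occurs in members of $G_k$ for arbitrarily large $k$. Our applications of (B4) therefore ensure that $\fA$ omits each type in $\Gamma$. It remains to exclude large homogeneous sets for $R\in\Omega_j$.

Suppose first that $V'=V[G]$, and that $H$ is a set of size $\aleph_j$ homogeneous for $R(\bar x;\bar\nu(c_{\bar b}))$. By shrinking $H$ we may assume that there are a term $\tau$ and a set $A$ of tuples from $I$ such that $\bar a\mapsto\tau(c_{\bar a})$ is a bijection from $A$ onto $H$. Let $e$ be the number of the task $(j,R,\tau,\bar\nu)$, and let $n$ be the arity of $R$. Apply Lemma~\ref{lem:capture}(3) to $A$, $\bar b$, $n$ and $e$. The resulting step $k$ calls task $e$. Thus $\psi_{k+1}(c_u)$ implies
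\[
\neg\Hom_R\bigl(\tau(c_{\bar a_0}),\dots,\tau(c_{\bar a_{n-1}});\bar\nu(c_{\bar b})\bigr)
\]
for distinct $\bar a_0,\dots,\bar a_{n-1}\in A$. This contradicts the homogeneity of $H$.

Now let $V'$ be arbitrary and let $R$ be $\chi(x_1)\vee\chi(x_2)$. Fix a term $\tau$ in $d$ variables, and let $e$ be the number of the task $(j,R,\tau,\emptyset)$. Join two distinct tuples in $I^d$ by an edge if they are $u(f_0(\bar p))$ and $u(f_1(\bar p))$ for some $u\in G_{k+1}$, where step $k$ is a splitting $(i,2)$ of kind $j$ with label $(e,\bar p,\emptyset)$ and canonical maps $f_0,f_1$. This graph depends only on $G$, $j$, $d$ and $e$, so it lies in $V[G]$. Choose a maximal independent set $D$ in $V[G]$. By Lemma~\ref{lem:capture}(3), $|D|<\aleph_j$.

If $\bar a,\bar a'$ are joined and $\fA\models\chi(\tau(c_{\bar a}))$, then the formula $\neg\Hom_R$ added at the corresponding step gives $\tau(c_{\bar a})=\tau(c_{\bar a'})$. Every tuple outside $D$ is joined to one in $D$. So each solution of $\chi$ of the form $\tau(c_{\bar a})$ has such a representation with $\bar a\in D$. As there are only countably many terms, $\chi$ has fewer than $\aleph_j$ solutions, as required.
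\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The preservation properties are Lemma~\ref{lem:proper}. By Lemmas~\ref{lem:normal}, \ref{lem:sound} and~\ref{lem:complete}, the following holds in $V[G]$ for every countable theory $\Phi$ in $\MM_{\omega_1}$:
\begin{equation}\label{eq:main}
\text{$\Phi$ has a standard model}\iff\text{$S(\Phi)$ has a blueprint.}
\end{equation}

For clauses~(1) and~(2), take $\Lambda$ in Lemma~\ref{lem:normal} to be the set of all formulas of $\MM$ in the given countable vocabulary. By~\eqref{eq:finitary} and~\eqref{eq:main}, $\Phi$ has no standard model if and only if
\[
T_0\cup\{P_\varphi\mid\varphi\in\Phi\}\vdash\neg\xi\quad\text{for some }\xi\in\Sigma,
\]
where $\vdash$ is first order provability. Such a proof uses only finitely many members of $\Phi$, which gives countable compactness. For a recursive vocabulary $T_0$ and $\Sigma$ are recursively enumerable, so taking $\Phi=\{\neg\varphi\}$ shows that the valid sentences $\varphi$ are recursively enumerable. This proves~(1).

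Suppose that some model of ZFC satisfies that a sentence $\varphi$ of $\MM$ has a standard model. Lemmas~\ref{lem:normal} and~\ref{lem:sound} are theorems of ZFC, so this model satisfies the right side of~\eqref{eq:finitary} for $S(\{\varphi\})$. That statement is $\Pi^0_1$, and hence it is true. Now~(2) follows from~\eqref{eq:main}.

For~(3), the same two lemmas show that the forcing extension or $\omega$-model in question contains a blueprint for $S(\{\varphi\})$. Being a blueprint is arithmetical, so a blueprint in the sense of an $\omega$-model really is one. In the case of a forcing extension, a blueprint exists in $V[G]$ by $\Sigma^1_1$ absoluteness. In either case~\eqref{eq:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forceable}]
If $\varphi$ has a standard model in some forcing extension, then $S(\{\varphi\})$ has a blueprint there, and so has one in $V$ by absoluteness. If it has a blueprint in $V$, then by~\eqref{eq:main} $\PP$ forces that $\varphi$ has a standard model. Thus the three statements are equivalent. The complexity bounds are those noted after Definition~\ref{def:blueprint}.
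\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persist}]
For these logics the specifications given by Lemma~\ref{lem:normal} are simple. So Lemma~\ref{lem:complete} yields~\eqref{eq:main} in $V'$, and the proof of Theorem~\ref{thm:main} applies there.
\end{proof}

\section{Questions}

The first question is whether Theorem~\ref{thm:main} extends to the quantifiers for $\aleph_1$, $\aleph_2$ and $\aleph_3$, or for all the $\aleph_n$. Our method would need a version of Lemma~\ref{lem:split} for models of three or more sizes, in which the pattern of the amalgam is the same in every model of ZFC. We have not proved such a lemma.

The continuum hypothesis necessarily fails in any model of Theorem~\ref{thm:main}(3). We do not know whether clause~(1) alone holds in $L$, where the set of valid sentences is strictly larger.

Finally, Friedman's strong inner model hypothesis~\cite{Friedman,FWW} implies that a sentence of $L(Q_1,Q_2)$ has a standard model as soon as it has one in an outer model with the same $\omega_1$ and $\omega_2$. By~\eqref{eq:main} and the absoluteness of having a blueprint, this consequence holds in $V[G]$, even for $\MM_{\omega_1}$. We do not obtain the consistency of the hypothesis itself, since the orderings in the models of Lemma~\ref{lem:complete} need not be well founded. Is there a transitive model of ZFC which satisfies every $\Sigma_1$ sentence with parameters $\omega_1$ and $\omega_2$ that holds in some outer model preserving these two cardinals?

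\end{document}
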